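\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem~1}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}
\def\ZZ{\mathbb{Z}}\def\RR{\mathbb{R}}\def\CC{\mathbb{C}}\def\XX{\mathbb{X}}
\def\ii{\mathbf{i}}\def\kk{\mathbf{k}}
\def\D{\mathcal{D}}\def\DX{\mathcal{D}_{\XX}}\def\cC{\mathcal{C}}\def\cF{\mathcal{F}}
\def\cP{\mathcal{P}}\def\cU{\mathcal{U}}\def\cH{\mathcal{H}}
\def\surf{\mathbf{S}}\def\LS{\log\surf_\Delta}
\def\wT{\widetilde{T}}\def\wG{\widetilde{G}}\def\wA{\widetilde{A}}
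\def\Hom{\operatorname{Hom}}\def\QStab{\operatorname{QStab}}\def\QQuad{\operatorname{QQuad}}
\def\QT{\QQuad^{\mathrm{t}}_s(\LS)}\def\Grot{\mathrm{K}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\title[$q$-Stability conditions via flat triangulations]
{$q$-Stability conditions via flat triangulations for Calabi-Yau-$\XX$ categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ikeda-Qiu that framed $q$-quadratic differentials form connected components of the space of $q$-stability conditions on the Calabi-Yau-$\XX$ category $\DX$ of a graded marked surface.

Categorically, one exact sequence reduces $\DX$ to the derived categories of type $A$. Geometrically, hearts come from triangulations of least height, and a differential is recovered from the masses of arcs. No cuts are needed, and the proof applies for $\Re(s)\ge3$.

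The theorem needs one correction. In positive genus, for non-real $s$ with rational real part, differentials with a Reeb cylinder of angle at least $\pi$ can occur and have to be left out.

\vskip .3cm
{\parindent=0pt \it Key words:}
$q$-stability conditions, Calabi-Yau-$\XX$ categories, $q$-quadratic differentials, affine surfaces
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setlength\parindent{0pt}
\setlength{\parskip}{5pt}

\section*{Introduction}

In \cite{IQ2}, Ikeda and Qiu attach a Calabi-Yau-$\XX$ category $\DX$ to a graded marked surface and describe its $q$-stability conditions by multi-valued quadratic differentials. In this paper we reprove their main theorem, working directly with triangulations by saddle connections.

\subsection{Stability conditions from flat surfaces}
The subject starts from two results.
\begin{itemize}
\item Bridgeland-Smith \cite{BS} identify differentials with simple zeroes with stability conditions on Calabi-Yau-3 categories.
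\item Haiden-Katzarkov-Kontsevich (HKK) \cite{HKK} do the same for exponential type differentials and topological Fukaya categories. Takeda \cite{T} shows that their map is surjective.
\end{itemize}
The method of \cite{BS} is extended in \cite{BMQS} and by Christ-Haiden-Qiu \cite{CHQ}, who allow zeroes of any integer order. It rests on hearts with finitely many simple objects, which $\DX$ does not have.

For a complex parameter $s$, the only proof we know is that of \cite{IQ2}. It cuts the surface so as to reduce to HKK's theorem. Besides \cite{HKK,T}, it uses the inducing theorem of \cite{IQ1}, the string model and the faithful braid twist action of \cite{IQZ}, a result on global dimension from \cite{Q}, and an analogue of \cite[\S~11.5]{BS}. We use none of these theorems.

\subsection{The $q$-deformed correspondence}
Let $\QQuad_s(\LS)$ be the moduli space of framed $q$-quadratic differentials. Let $\QT$ be the subset of \emph{triangulable} ones, that is, those with no Reeb cylinder of angle at least $\pi$. Our conventions on finiteness conditions and on framings are spelled out in Definitions~\ref{def:qstab} and~\ref{def:quad}.

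\begin{thma}
Suppose that $\Re(s)\ge3$ and that all poles have higher order; both hold when $\Re(s)\gg1$. There is an isomorphism of complex manifolds
\[
  \Xi_s\colon\QT\xrightarrow{\;\cong\;}\QStab_s^\circ\DX
\]
onto a union of connected components of $\QStab_s\DX$. It takes periods to central charges and saddle connections to semistable objects. Moreover, $\QT$ is the whole of $\QQuad_s(\LS)$ if $s$ is real, or if $\Re(s)$ is irrational, or if the genus is zero and $\Re(s)\gg1$.
\end{thma}

This is \cite[Thm.~1]{IQ2}. We depart from the account there at two points, and both departures are forced.
\begin{itemize}
\item For the remaining parameters, \cite{IQ2} does not assume triangulability. The correspondence is false without it (Example~\ref{ex:Reeb}).
\item In \cite[Thm.~7.9]{IQ2}, the image is said to consist of conditions induced from $\XX$-baric hearts. We prove this in genus zero for $\Re(s)\gg1$ (Proposition~\ref{pp:cut}). In genus one it fails for every $s$ with $\Re(s)\ge5$ (Example~\ref{ex:cut}).
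\end{itemize}

\subsection{The strategy}
Arcs in the universal cover of the surface form a category $\cF$ which is a union of derived categories of type $A$. Passing to orbits gives the Fukaya category $\cC$ of the log surface, and killing one element of degree $\XX$ gives $\DX$:
\[
  \cF\xrightarrow{\;\varpi\;}\cC\xrightarrow{\;\rho\;}\DX .
\]
The proof has four steps.
\begin{itemize}
\item \emph{Existence.} A triangulation of least height of a finite piece of the surface contains the simple objects of a heart. Taking the union gives a stability condition on $\cC$. The element that $\rho$ kills raises phases by $\Re(s)$, so $\rho$ does not change the heart.
\item \emph{Injectivity.} The mass of an arc is the distance between its ends.
\item \emph{Openness.} A Euclidean triangle can be perturbed.
\item \emph{Closedness.} Along a convergent sequence, one triangulation occurs infinitely often. Its triangles that collapse in the limit are removed by finitely many flips.
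\end{itemize}
The inputs are the description of $\D^b(A_n)$ by diagonals of a polygon, Koszul duality, standard facts on t-structures and slicings, and the Delaunay decomposition of an affine surface \cite{V,BCT}.

Several ideas are borrowed. That geodesics are Harder-Narasimhan (HN) filtrations, and that a generic direction gives a heart generated by saddle connections, is due to \cite{HKK}. Our height-reducing flips are the splittings of train track theory. Haiden \cite{H} transfers stability conditions from a Fukaya category to a Calabi-Yau-3 category, along a different functor. Brauer graph algebras appear as quotients of ribbon graph orders in \cite{G}, following Kauer-Roggenkamp.

\subsection{Content}
We work over an algebraically closed field $\kk$. From now on, \emph{angles are measured in units of $\pi$}.
\begin{itemize}
\item In Part~\ref{part:cat}, we recall $q$-stability conditions (Section~\ref{sec:QS}) and construct the functors $\varpi$ and $\rho$ (Section~\ref{sec:cat}).
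\item In Part~\ref{part:geo}, we encode differentials by flat complexes (Section~\ref{sec:flat}), construct $\Xi_s$ (Section~\ref{sec:Xi}) and prove Theorem~1 (Section~\ref{sec:main}).
\item In Part~\ref{part:app}, we discuss cuts and Reeb cylinders (Section~\ref{sec:app}). The proof of Theorem~1 does not use this part.
\end{itemize}

\part{Categorical Part}\label{part:cat}

\section{$q$-Stability conditions}\label{sec:QS}

Let $R=\ZZ[q^{\pm1}]$ act on the Grothendieck group $\Grot(\DX)$ by $q[E]=[E[\XX]]$, and on $\CC_s=\CC$ by $q\mapsto e^{\ii\pi s}$. In our case $\Grot(\DX)$ has a finite $R$-basis $\{e_i\}$. Put
\[
  \Big\|\sum a_{ij}q^je_i\Big\|=\sum|a_{ij}|\,|e^{\ii\pi js}| .
\]

\begin{definition}[cf.~\cite{B,IQ1}]\label{def:qstab}
A \emph{$q$-stability condition} is a stability condition $\sigma=(Z,\cP)$ on $\DX$ with $Z\in\Hom_R(\Grot(\DX),\CC_s)$ and $\cP(\varphi)[\XX]=\cP(\varphi+\Re s)$. The space $\QStab_s\DX$ consists of those which
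\begin{itemize}
\item are \emph{locally finite}: for some $\eta>0$, the quasi-abelian category $\cP(I)$ has finite length for every interval $I$ of length less than $\eta$;
\item have the \emph{$q$-support property}, which we take in the following form: there is $C$ with $\|[E]\|\le C|Z(E)|$ for all semistable $E$.
\end{itemize}
Its topology is given by $Z$ and by Bridgeland's distance $d$ between slicings.
\end{definition}

We use three standard facts.
\begin{itemize}
\item[(S1)] If $\cP(\varphi)\subset\cP'[\varphi-\epsilon,\varphi+\epsilon]$ for all $\varphi$, then $d(\sigma,\sigma')\le\epsilon$. If $Z=Z'$ and $d(\sigma,\sigma')<1$, then $\sigma=\sigma'$ \cite[Lemmas~6.1 and~6.4]{B}.
\item[(S2)] Suppose that $S_1,\dots,S_m$ generate a triangulated category, $\Hom^{<0}(S_i,S_j)=0$ and $\Hom(S_i,S_j)=\delta_{ij}\kk$. Then their extension closure is the heart of a bounded t-structure, of finite length with simple objects $S_i$ \cite{A}.
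\item[(S3)] Suppose that a full abelian subcategory of a triangulated category is closed under extensions, has no negative extensions, and its short exact sequences come from triangles. Then it is the heart of a bounded t-structure on the triangulated subcategory it generates \cite[1.3.13--14]{BBD}. The latter is closed under summands \cite{LC}.
\end{itemize}

\section{Calabi-Yau-$\XX$ categories via type $A$}\label{sec:cat}

\subsection{Graded decorated marked surfaces}
Let $\surf_\Delta$ be the decorated version of a graded marked surface of genus $g$ and polar type $(k_i,l_i)_{i=1}^b$, with its cut and its grading $\Lambda$, as in \cite[\S~4]{IQ2}. Disks with at most two closed marked points are excluded. Collapse the boundary components to points $p_1,\dots,p_b$, the \emph{poles}, to get a closed surface $\Sigma$. The decorations in $\Delta$ are the \emph{zeroes}, and $|\Delta|=\sum k_i$. Let $\Sigma^\circ$ be the complement of the zeroes and poles, and $\Pi=\pi_1(\Sigma^\circ)$. The two components of $\Lambda$ are the following.
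\begin{itemize}
\item A line field $\lambda$ on $\Sigma^\circ$. Small anticlockwise loops have winding number $0$ at a zero and $2+2k_i-l_i$ at $p_i$.
\item The homomorphism $\mu\colon\Pi\to\ZZ$ counting signed intersections with the cut. Its values on these loops are $1$ and $-k_i$.
\end{itemize}
The \emph{log surface} is the cover with group $\Pi_0=\ker\mu$. The dual closed arc system is a graph $G$ with vertex set $\Delta$, each of whose faces is a disk containing one pole.

The universal cover of $\Sigma^\circ$ is a hyperbolic plane. Let $V$ be the set of cusps over $\Delta$. An \emph{arc} $xy$ is a pair of distinct points of $V$, and the arcs at a point of $V$ are linearly ordered, anticlockwise. A \emph{graded} tangent line is a line with a homotopy class of paths from $\lambda$ to it, and the shift $[1]$ is a half turn. A graded arc is an arc with a continuous grading of its tangent lines. The lift $\wG$ is a tree with vertex set $V$. Note that $\Pi_0$ acts freely on all cusps, because $\mu$ is non-zero on each small loop, and that $\Pi$ acts freely on arcs.

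\subsection{The universal cover}
Let $\wA$ be the following graded category. Its objects are the edges of $\wG$, with the gradings lifted from $G$. Its morphisms have a basis consisting of the identities and one \emph{corner morphism} $e\to f$ whenever $f$ comes after $e$ at a common end. Two corner morphisms compose to a corner morphism if they are at the same vertex, and to zero otherwise. Degrees are given by the rule in (F2) below.

Let $\cF$ be the triangulated category of twisted complexes over $\wA$. A finite subtree of $\wG$ with $m$ edges generates the Fukaya category of a disk, which is $\D^b(A_m)$. So $\cF$ has the usual description by diagonals (see \cite[\S\S~3--4]{HKK} or \cite{OPS}, of which only the disk case is needed).
\begin{itemize}
\item[(F1)] Every object is a direct sum of graded arcs $\alpha$, and $\Hom^\bullet(\alpha,\alpha)=\kk$.
\item[(F2)] For distinct arcs, $\Hom^\bullet(\alpha,\beta)$ is one-dimensional if they cross or if $\beta$ comes after $\alpha$ at a common end. Otherwise it is zero. The generator has degree zero when turning $\alpha$ anticlockwise onto $\beta$ (by less than a half turn, at a crossing) matches the gradings. Corner morphisms at a vertex compose as in $\wA$.
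\item[(F3)] If non-crossing arcs $\beta_1,\dots,\beta_m$ form a simple path from $x$ to $y$, then the graded arc $xy$ is the twisted complex on the suitably graded $\beta_i$ whose differential consists of the corner morphisms between neighbours. In particular, the sides of a triangle form an exact triangle.
\item[(F4)] Let $u_1,\dots,u_r$ be pairwise non-crossing arcs that cross $\alpha$ in this order, graded so that $\Hom(\alpha,u_i)\neq0$. Then the fibre of $\alpha\to\bigoplus u_i$ is a sum of arcs $d_0,\dots,d_r$, where $d_i$ joins an end of $u_i$ to an end of $u_{i+1}$. Here $u_0,u_{r+1}$ stand for the ends of $\alpha$.
\end{itemize}
For $r=1$, (F4) is the resolution of a crossing. If $u_i$ and $u_{i+1}$ share an end, one of the two maps from $\alpha$ factors through the other, and its shifted target splits off the fibre. The remaining crossings are resolved one at a time.

For a subgroup $H\subset\Pi_0$, let $\wA/H$ have the same objects as $\wA$ and morphisms $\bigoplus_{\gamma\in H}\wA(e,\gamma f)$. Let $\cC_H$ be its category of twisted complexes. The functor $\varpi\colon\cF\to\cC_H$ satisfies
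\begin{equation}\label{eq:cover}
  \Hom(\varpi M,\varpi N)=\bigoplus_{\gamma\in H}\Hom(M,\gamma N).
\end{equation}
Put $\cC=\cC_{\Pi_0}$. An element $\gamma$ with $\mu(\gamma)=1$ acts on $\cC$ by an auto-equivalence $[\XX]$.

\subsection{The Calabi-Yau-$\XX$ category}
Let $A$ be the algebra $\wA/\Pi$, graded by $\ZZ\oplus\ZZ\XX$ so that a morphism $e\to\gamma f$ has $\XX$-degree $\mu(\gamma)$. Its basis consists of the edges of $G$ and the corners of $G$, the latter winding any number of times around a zero. Then $\cC$ is the category of twisted complexes over $A$.

The category $\DX$ is the finite dimensional derived category of the Ginzburg algebra of \cite[\S~4.2]{IQ2}, whose differential is quadratic. By Keller's Koszul duality (see \cite[\S~1.2]{IQZ}), $\DX$ is the perfect derived category of the graded algebra $B$ whose product is dual to that differential. Explicitly, $B$ has a basis consisting of the edges of $G$, the corners of less than a full turn, and one element of degree $\XX$ for each edge. Up to sign, corners multiply as in $A$, except that a full turn at either end of an edge is that element and longer turns vanish.

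\begin{lemma}\label{lem:LES}
There are an exact functor $\rho\colon\cC\to\DX$, commuting with $[\XX]$, and an auto-equivalence $\nu$ of $\cC$, fixing every graded arc up to isomorphism, with exact sequences
\[
  \Hom(M,\nu N[-\XX])\to\Hom(M,N)\to\Hom(\rho M,\rho N)\to\Hom(M,\nu N[1-\XX]).
\]
\end{lemma}
\begin{proof}
For a half-edge $h$ of $G$, let $c_h\in A$ be the full turn starting at $h$. There are signs $\epsilon_h$ such that $z=\sum\epsilon_hc_h$ lies in the kernel of the natural surjection $A\to B$. For a corner $a$ from $h$ to $h'$ we have $az=z\nu(a)$, where $\nu(a)=\epsilon_h\epsilon_{h'}a$. Comparing bases shows that multiplication by $z$ is injective and that $B=A/zA$.

Let $\rho$ be reduction modulo $z$, and let $\nu$ act on the differentials of twisted complexes. Then $0\to A\xrightarrow{z}A\to B\to0$ gives a short exact sequence of morphism complexes, and hence the sequence above. By (F3), an arc is the twisted complex along a path in $\wG$. So the signs introduced by $\nu$ are removed by rescaling its terms.
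\end{proof}

We write $X_\alpha=\rho\varpi\alpha$. Both $\Grot(\cC)$ and $\Grot(\DX)$ are free over $R$ on the edges of $G$, and we identify them.

\part{Geometric Part}\label{part:geo}

\section{$q$-Quadratic differentials and flat complexes}\label{sec:flat}

From now on $\Re(s)\ge3$, and the poles have \emph{higher order}, meaning that
\begin{equation}\label{eq:w}
  \Re(w_i)>0\quad\text{for}\quad w_i=k_i(s-2)+l_i-2 .
\end{equation}

\subsection{Framed differentials}
\begin{definition}[cf.~{\cite[\S~6]{IQ2}}]\label{def:quad}
A \emph{framed $q$-quadratic differential} consists of the following.
\begin{itemize}
\item A complex structure on $\Sigma$ and a nowhere vanishing holomorphic quadratic differential $\xi$ on the log surface with $\gamma^*\xi=e^{2\pi\ii s\mu(\gamma)}\xi$. Up to a holomorphic unit, $\xi$ is $z^{s-2}dz^2$ at a zero and $z^{-w_i-2}dz^2$ at $p_i$.
\item A continuous \emph{phase} $\varphi$ on graded tangent lines, with $\xi(v,v)\in\RR_{>0}e^{2\pi\ii\varphi(v)}$ and $\varphi(\gamma v)=\varphi(v)+\mu(\gamma)\Re s$.
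\end{itemize}
$\QQuad_s(\LS)$ is the set of these data up to isotopies fixing the zeroes and poles.
\end{definition}

Thus, as in \cite{HKK}, a framing matches the gradings and not merely their numerical invariants.

The primitives of $\sqrt\xi$ make $\Sigma^\circ$ a complex affine surface and give its universal cover a flat metric. A \emph{saddle connection} is an arc represented by a straight segment. A graded saddle connection has a phase. A grading of any arc $\alpha$ fixes the sign of its \emph{period} $Z(\alpha)=\int_\alpha\sqrt\xi$, and by (F3) the periods form an element $Z\in\Hom_R(\Grot(\DX),\CC_s)$.

A \emph{Reeb cylinder} of angle $\vartheta$ is the quotient of a sector $\{0<\arg\omega<\pi\vartheta\}$ by a non-trivial dilation. We call $\xi$ \emph{triangulable} if it contains no Reeb cylinder with $\vartheta\ge1$.

\begin{lemma}\label{lem:auto}
Every $\xi$ is triangulable if $s\in\RR$, or if $\Re(s)\notin\mathbb{Q}$, or if $g=0$ and $\Re(s)-2>|2-\sum_{i\in J}l_i|$ for all sets $J$ of poles.
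\end{lemma}
\begin{proof}
A closed geodesic $c$ in a Reeb cylinder has $\mu(c)\Im s\neq0$. Its total turning vanishes, and it also lies in $\ZZ+\mu(c)\Re s$. This settles the first two cases. If $g=0$ and $c$ encloses the poles in $J$, then its total turning is $2-\sum_{i\in J}l_i+\mu(c)(\Re s-2)$, which is not zero.
\end{proof}

\subsection{Flat complexes}
Let $K$ be a set of pairwise non-crossing arcs, called its edges. A \emph{triangle} of $K$ is one whose three sides are in $K$. A \emph{corner} of $K$ is a pair of consecutive edges at a vertex.

\begin{definition}\label{def:flat}
Let $K$ be invariant under $H\subset\Pi_0$. Suppose we are given $Z\colon\Grot(\cC_H)\to\CC$ and $H$-invariant phases of the graded edges, with $\varphi(e[1])=\varphi(e)+1$ and $Z(e)\in\RR_{>0}e^{\ii\pi\varphi(e)}$. The \emph{angle} of a corner morphism $e\to f$ of degree zero is $\varphi(f)-\varphi(e)$. We call $K$ a \emph{flat complex} if
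\begin{itemize}
\item the corners of its triangles have positive angles, and
\item its other corners have angles at least $1$.
\end{itemize}
It is \emph{finite} if $K/H$ is finite.
\end{definition}

By (F3), the data make each triangle Euclidean. Let $|K|$ be the union of these triangles and of the edges. Graded paths in $|K|$ have phases, and saddle connections of $K$ are defined as before.

A \emph{dissection} $T$ is a graph in $\Sigma$ with vertex set $\Delta$ whose faces are triangles or \emph{polar faces}, i.e., polygons containing one pole. It is a \emph{flat dissection} if its lift $\wT$ is a flat complex with $Z$ being $R$-linear and $\varphi(\gamma e)=\varphi(e)+\mu(\gamma)\Re s$.

Number and grade the sides $e_j$, $j\in\ZZ$, of a lifted polar face so that its corner morphisms are $e_j\to e_{j+1}[1]$. Its angles are at least $1$ exactly when $\varphi(e_j)$ is non-decreasing. If the face of $p_i$ has $m$ sides, then the values of $\lambda$ and $\mu$ at $p_i$ give
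\begin{equation}\label{eq:turn}
  \varphi(e_{j+m})=\varphi(e_j)+\Re(w_i).
\end{equation}

\begin{construction}\label{con:glue}
Let $T$ be a flat dissection. Fill each polar face of $|\wT|$ with a perpendicular half-strip on each side and a sector of angle $\vartheta-1$ at each corner of angle $\vartheta$. The quotient by $\Pi$ is an affine structure on $\Sigma^\circ$. Its holonomy around a zero is $e^{\ii\pi s}$, with total angle $\Re s$, so the flat coordinate there is $z^{s/2}$. In the same way it is $z^{-w_i/2}$ far out in the face of $p_i$, with an extra term $c\log z$ if $e^{\ii\pi w_i}=1$. So we obtain a framed $q$-quadratic differential, with periods $Z$.
\end{construction}

A straight line that enters a polar face never leaves it. Hence all saddle connections lie in the \emph{core} $|\wT|$, and the core depends only on $\xi$.

\begin{proposition}\label{pp:Del}
A differential comes from a flat dissection if and only if it is triangulable.
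\end{proposition}
\begin{proof}
We use the Delaunay decomposition, due to Veech \cite{V} and given with poles in \cite[Thm.~1.7]{BCT}. For singularities as in Definition~\ref{def:quad} and \eqref{eq:w}, it says the following. There are finitely many disjoint saddle connections, meeting every zero, which cut $\Sigma$ into convex polygons, Reeb cylinders of angle at least $1$, and one anti-conical domain around each pole. The last are the domains glued in Construction~\ref{con:glue}. If there are no such cylinders, triangulate the polygons.

Conversely, by \eqref{eq:w}, a closed geodesic must cross an edge of a flat dissection. But a line crossing a closed geodesic of a Reeb cylinder of angle at least $1$ stays in that cylinder forever in one direction.
\end{proof}

\begin{lemma}\label{lem:exhaust}
Let $T$ be a flat dissection and let $H\subset\Pi_0$ be finitely generated. Every finite subset of $\wT$ lies in a finite flat complex $K\subset\wT$ for $H$, whose corners are corners of $\wT$.
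\end{lemma}
\begin{proof}
In the dual tree of $\wT$, take an $H$-invariant subtree with finite quotient that contains the given edges. Add all three edges at each of its triangle nodes, and let $K$ be the resulting set of edges. The edges of $\wT$ at a vertex form a line in the dual tree, which meets $K$ in an interval. If $K$ contains two sides of a triangle, it contains the third.
\end{proof}

\subsection{Perturbations}
\begin{lemma}\label{lem:fill}
Let $T$ be a flat dissection. The following holds for small $\delta>0$, depending only on $T$. Let $Z'\colon\Grot(\cC)\to\CC$ satisfy
\begin{equation}\label{eq:delta}
  |Z'(e)-Z(e)|\le\delta|Z(e)|
\end{equation}
for all $e\in\wT$, and let $\varphi'(e)$ be the phase of $Z'(e)$ nearest to $\varphi(e)$. Then each $K$ as in Lemma~\ref{lem:exhaust} extends to a finite flat complex for $(Z',\varphi')$. If $Z'$ is $R$-linear, then $T$ extends to a flat dissection for $(Z',\varphi')$.
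\end{lemma}
\begin{proof}
The triangles fall into finitely many similarity classes, so their angles stay positive. Along a polar face we have
\begin{equation}\label{eq:chain}
  \varphi'(e_j)>\varphi'(e_i)-1\quad\text{for all } i<j .
\end{equation}
Suppose that $\varphi'(e_{j+1})<\varphi'(e_j)$ at some corner. Its angle lies in $(0,1)$, and we close it up to a triangle, equivariantly. The new side replaces $e_j$ and $e_{j+1}$ in the chain of sides. Its period is $Z'(e_j)+Z'(e_{j+1})$, so its phase lies between theirs and \eqref{eq:chain} persists.

Repeat this. For $K$ the process stops, because the chains are finite and there are finitely many modulo $H$. For $T$ it stops at the latest when a face has one side, by \eqref{eq:turn} and \eqref{eq:w}.
\end{proof}

So each $Z'\in\Hom_R(\Grot(\DX),\CC_s)$ near the periods $Z$ of a triangulable $\xi$ gives a differential $\xi(Z')$. These \emph{period charts} define the topology and the complex structure of $\QT$. Their compatibility and their independence of choices will come out of Proposition~\ref{pp:open}.

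\subsection{Geodesics}
\begin{lemma}\label{lem:geod}
For a triangulable $\xi$, the ends of any arc are joined by a unique shortest path in the core, its \emph{geodesic}. This is a chain of saddle connections, its \emph{pieces}, and consecutive pieces make an angle at least $1$. If two arcs do not cross, then neither do their pieces.
\end{lemma}
\begin{proof}
The core is built by repeatedly attaching a triangle along an edge, or an edge at a vertex. So it is a CAT(0) space \cite[II.11]{BH}, which gives the first two claims. By uniqueness, two geodesics have connected intersection. If two of their pieces cross, the geodesics therefore meet in that point only. Pushing them off their intermediate vertices shows that the two arcs cross.
\end{proof}

\section{$q$-Stability conditions from flat complexes}\label{sec:Xi}

\subsection{Triangulations of least height}
Let $K$ be a flat complex for $H$, and let $\cC(K)\subset\cC_H$ be the triangulated subcategory generated by its edges. By (F3), it contains all saddle connections of $K$. Call $\theta\in\RR$ \emph{generic} if it is not the phase of one of them; this excludes countably many values. Let $\cU_{>\theta}$ and $\cU_{<\theta}$ be the extension closures in $\cC_H$ of the saddle connections of phase $>\theta$ and $<\theta$ respectively.

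\begin{lemma}\label{lem:vanish}
Let graded arcs $\alpha,\beta$ be represented by polygonal paths in $|K|$. If all phases along $\alpha$ exceed all phases along $\beta$, then $\Hom(\varpi\alpha,\varpi\beta)=0$.
\end{lemma}
\begin{proof}
By \eqref{eq:cover} we may work in $\cF$. At a crossing or common end of degree zero, the phase of $\beta$ is that of $\alpha$ plus the angle between them. So there is no such point. Removing bigons to reach minimal position creates no intersection of a new degree, and (F2) applies.
\end{proof}

\begin{proposition}\label{pp:finite}
If $K$ is a finite flat complex, then $\cC(K)$ has a stability condition $(Z,\cP)$ such that, for all generic $\theta$,
\begin{equation}\label{eq:aisle}
  \cP(>\theta)=\cU_{>\theta},\qquad\cP(<\theta)=\cU_{<\theta}.
\end{equation}
Moreover, $\cP(\theta,\theta+1)$ is the extension closure of the saddle connections in it.
\end{proposition}
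\begin{proof}
Fix a generic $\theta$. The \emph{height} of a saddle connection is $h(e)=|\Im(e^{-\ii\pi\theta}Z(e))|>0$. Each triangle has a \emph{tallest} side, whose height is the sum of the other two.

\textbf{Step 1.} Consider the triangulations of $|K|/H$ by saddle connections that are reached from $K$ by flips. We claim that only finitely many have all heights below a given bound. Indeed, the area of any triangle is at most that of $|K|/H$. If one side $e$ is given, then $h(e)\neq0$, so the bounds on height and area bound the lengths of the other sides. This leaves finitely many choices for them. The boundary edges of $|K|$ are the same in all the triangulations. Every triangle is reached from one of them through a bounded number of triangles, by going around a vertex, which has finite valence. The claim follows.

Flips change neither $|K|$ nor $\cC(K)$, so we may assume that $K/H$ has least total height. Then no edge is tallest in two triangles. For otherwise these form a convex quadrilateral whose other diagonal has smaller height. (They lie in different $H$-orbits, since $H$ acts freely on arcs.)

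\textbf{Step 2.} Call an edge \emph{short} if it is tallest in no triangle, and grade it to have phase in $(\theta,\theta+1)$. By induction on height, the short edges generate $\cC(K)$.

Let $e\to f[m]$ be a corner morphism between short edges. Its angle is positive, so $m\ge0$. Suppose that $m=0$. Then its angle is less than $1$, so it is a composite $e=e_0\to\dots\to e_r=f$ of corners of $r$ triangles, with all $\varphi(e_i)$ in $(\theta,\theta+1)$. The third side of the $i$-th triangle has height $|h(e_i)-h(e_{i-1})|$, so its tallest side is $e_{i-1}$ or $e_i$. Thus $r$ triangles have distinct tallest sides among $e_1,\dots,e_{r-1}$, which is absurd.

By (F2), \eqref{eq:cover} and (S2), the short edges are the simple objects of a heart $\cH_\theta$ of finite length. Lemma~\ref{lem:vanish} shows that the two halves of its t-structure are $\cU_{>\theta}$ and $\cU_{<\theta}$. As $\cH_\theta$ has finite length, $Z$ defines a stability condition $(Z,\cP_\theta)$ with $\cP_\theta(\theta,\theta+1)=\cH_\theta$.

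\textbf{Step 3.} Let $\theta'\in(\theta,\theta+1)$ be generic and let $E\in\cH_\theta$ be semistable. Take the triangle $E'\to E\to E''$ with $E'\in\cU_{>\theta'}$ and $E''\in\cU_{<\theta'}$. Rotating it gives $E'\in\cU_{<\theta+1}$ and $E''\in\cU_{>\theta}$. So $E'\in\cH_\theta\cap\cH_{\theta'}$ and $E''\in\cH_\theta\cap\cH_{\theta'}[-1]$. If both were non-zero, $E'$ would destabilize $E$. Hence $\cP_\theta(\theta',\theta'+1]\subset\cH_{\theta'}$. Nested hearts are equal, so $\cP_\theta=\cP_{\theta'}$. Thus $\cP_\theta$ does not depend on $\theta$.
\end{proof}

\begin{corollary}\label{cor:union}
A flat dissection defines stability conditions on $\cF$ and on $\cC$ with the properties in Proposition~\ref{pp:finite}. The functor $\varpi$ preserves semistability and phases.
\end{corollary}
\begin{proof}
Let $\cP(\varphi)$ be the intersection of all $\cU_{>\theta}\cap\cU_{<\theta'}$ with $\theta<\varphi<\theta'$ generic. Lemma~\ref{lem:vanish} gives the vanishing of morphisms. A twisted complex involves only finitely many edges and group elements, and by (F3) each edge of $\wG$ is generated by finitely many edges of $\wT$. So every object comes from $\cC(K)$ for some $K$ as in Lemma~\ref{lem:exhaust}. The image of its HN filtration there is an HN filtration. The remaining claims follow.
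\end{proof}

\begin{lemma}\label{lem:HN}
The HN factors of a graded arc are the extensions of its pieces of equal phase. In particular, its mass is the distance between its ends in the core.
\end{lemma}
\begin{proof}
Apply (F3) to the pieces. A component $\beta\to\beta'[1]$ of the differential has angle at least $1$, so $\varphi(\beta')\ge\varphi(\beta)$. Hence, for each $t$, the pieces of phase at least $t$ form a subcomplex. Saddle connections are semistable by \eqref{eq:aisle}.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $T$ be a flat dissection and $\epsilon>0$. The following holds for small $\delta>0$, depending only on $T$ and $\epsilon$. Let $K$ be $\wT$, or be as in Lemma~\ref{lem:exhaust}. Let $K'$ be, accordingly, a lifted flat dissection or a finite flat complex for the same group. Suppose that each edge $e$ of $K$ is a saddle connection of $K'$, with \eqref{eq:delta} and $|\varphi'(e)-\varphi(e)|<1/2$. Then $\cP(\varphi)\subset\cP'[\varphi-\epsilon,\varphi+\epsilon]$ for all $\varphi$.
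\end{lemma}
\begin{proof}
The sides of a triangle of $K$ bound a Euclidean triangle in $|K'|$. So there is a map $|K|\to|K'|$ which is real affine on each triangle and edge. As there are finitely many similarity classes of triangles, it changes phases by less than $\epsilon$ when $\delta$ is small. Lemma~\ref{lem:vanish} in $K'$ now gives $\cU_{>\theta}\subset\cP'(>\theta-\epsilon)$ and $\cU_{<\theta}\subset\cP'(<\theta+\epsilon)$, for all but countably many $\theta$.
\end{proof}

\subsection{The map $\Xi_s$}
Fix a triangulable $\xi$ with a flat dissection $T$. The stability condition $(Z,\cP)$ on $\cC$ depends only on $\xi$, by \eqref{eq:aisle}.

\begin{proposition}\label{pp:transfer}
The pair $\Xi_s(\xi)=(Z,\rho\cP)$ is a $q$-stability condition on $\DX$. For generic $\theta$, the functor $\rho$ is fully faithful on $\cP(\theta,\theta+1)$.
\end{proposition}
\begin{proof}
By \eqref{eq:aisle}, $\nu$ preserves $\cP$ and $[\XX]$ raises phases by $\Re s\ge3$. Let $M,N\in\cH=\cP(\theta,\theta+1)$ and $i\le1$. Then $\nu N[i-\XX]$ and $\nu N[i+1-\XX]$ lie in $\cP(<\theta)$. So Lemma~\ref{lem:LES} gives
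\[
  \Hom(M,N[i])\cong\Hom(\rho M,\rho N[i]).
\]
By (S3), $\rho\cH\simeq\cH$ is the heart of a bounded t-structure on $\DX$. The function $Z$ has the HN property on it, with slicing $\rho\cP$. The compatibility with $[\XX]$ is inherited from $\cC$.
\end{proof}

In particular, Lemmas~\ref{lem:HN} and~\ref{lem:compare} carry over to $\DX$.

\subsection{The finiteness conditions}
As usual (cf. \cite[App.~B]{BM}), the support property follows from the existence of enough deformations.

\begin{proposition}\label{pp:support}
$\Xi_s(\xi)$ has the $q$-support property.
\end{proposition}
\begin{proof}
The ratio $\|[X_e]\|/|Z(e)|$ is $\Pi$-invariant, so it is bounded by some $C_0$ on $\wT$. Take $\delta$ as in Lemmas~\ref{lem:fill} and~\ref{lem:compare}, for $\epsilon=1/4$. A semistable $E\in\cC$ comes from a semistable object of some finite flat complex $K\subset\wT$. Let $U\colon\Grot(\cC)\to\CC$ be additive, of norm at most $\delta/C_0$. The two lemmas, applied to $K$ and $Z'=Z+U$, show that $Z(E)+U(E)\neq0$. Since $U(E)$ can be any number of modulus at most $\delta\|[E]\|/C_0$, we get $\|[E]\|<C_0|Z(E)|/\delta$.
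\end{proof}

For real $s$, this bounds masses from below and so implies local finiteness. The rest of this section is needed only for non-real $s$.

\begin{lemma}\label{lem:lift}
Let $\theta$ be generic, $M\in\cF$ and $E\in\cP(>\theta)\subset\cC$. Every morphism $\varpi M\to E$ factors through the image of a morphism $M\to N$ in $\cF$ with $N\in\cP(>\theta)$.
\end{lemma}
\begin{proof}
If $E$ is a saddle connection, this follows from \eqref{eq:cover}. Suppose it holds for $E'$ and $E''$ in a triangle $E'\to E\to E''$. Factor $\varpi M\to E''$ through $M\to N''$, with fibre $M'$. Then $\varpi M'\to E$ lifts to $E'$, and the lift factors through some $M'\to N'$. The cone $N$ of $M'\to M\oplus N'$ is an extension of $N''$ by $N'$ and has the required property.
\end{proof}

\begin{proposition}\label{pp:lf}
$\Xi_s(\xi)$ is locally finite.
\end{proposition}
\begin{proof}
Let $\eta$ be the minimum of $1$ and the angles of the corners of $T$. Let $I=(\theta,\theta')$ have generic ends and length less than $\eta$. It suffices to show that $\cP(I)\subset\cC$ has finite length.

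Let $D$ be the set of graded arcs in $\cP(\theta'-1,\theta')$ that cross at most one edge of $\wT$. The sides that such an arc passes by in a polar face are consecutive pieces of its geodesic. Their number is bounded, by Lemma~\ref{lem:HN} and \eqref{eq:turn}. So $D$ is finite modulo $\Pi$ and shifts. For $E\in\cP(I)$, put
\[
  \ell(E)=\sum_{d\in D/\Pi_0}\dim\Hom(\varpi d,E).
\]
This is finite by Proposition~\ref{pp:transfer}, because $B$ is finite dimensional. We claim that $\ell(E')<\ell(E)$ for each triangle $E'\to E\to Q$ in $\cP(I)$ with $Q\neq0$, which bounds all chains of strict subobjects. As $\Hom(\varpi d,-)$ is left exact on $\cP(I)$, we need only find $d\in D$ with a non-zero composite $\varpi d\to E\to Q$.

\textbf{Step 1.} Since $Q\in\cU_{>\theta}$, there is a non-zero map $\varpi\beta\to Q$ from a saddle connection of phase $>\theta$. By Lemma~\ref{lem:lift}, the composite $\varpi\beta\to E'[1]$ factors through some $\beta\to N$ with $N\in\cP(>\theta+1)$. The fibre $M$ of $\beta\to N$ lies in $\cP(>\theta)$. The map $\varpi M\to Q$ lifts to $E$, and it is non-zero because $\Hom(\varpi N,Q)=0$. The lift factors through the part of $M$ of phase $<\theta'$. Taking a summand of that part, we get an arc $\alpha\in\cP(I)$ with a non-zero composite $\varpi\alpha\to E\to Q$.

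\textbf{Step 2.} Grade each edge $u$ of $\wT$ crossing $\alpha$ so that $\Hom(\alpha,u)\neq0$. Then $\Hom(u,\alpha[1])\neq0$, and so $\theta<\varphi(u)<\theta'+1$. The phases of two consecutive such edges differ by at least $\eta$. Indeed, in a triangle they are related by a corner morphism of degree zero, and in a polar face they have the form $e_i[m]$ and $e_j[m+1]$ with $i<j$. So at least one of the two has phase $>\theta'$.

Apply (F4) to the crossing edges $u_i$ of phase $>\theta'$. Each of the arcs $d_i$ crosses at most one edge and lies in $\cP(\theta'-1,\theta')$, so it belongs to $D$. Since $\Hom(\varpi u_i,Q)=0$, some composite $\varpi d_i\to\varpi\alpha\to E\to Q$ is non-zero.
\end{proof}

We have constructed a map $\Xi_s\colon\QT\to\QStab_s\DX$.

\section{The correspondence}\label{sec:main}

\subsection{Injectivity and openness}
\begin{proposition}\label{pp:open}
The map $\Xi_s$ is an isomorphism of complex manifolds onto an open subset of $\QStab_s\DX$.
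\end{proposition}
\begin{proof}
By Lemma~\ref{lem:HN}, $\Xi_s(\xi)$ determines all distances between points of $V$. An arc $xy$ is a saddle connection exactly when no third point of $V$ gives equality in the triangle inequality. So $\Xi_s(\xi)$ determines the set of saddle connections, with their periods and phases. It then determines the polar faces, as the regions around the poles that they leave free. Hence two differentials with the same image have a common flat dissection, and are equal.

For a period chart, Lemma~\ref{lem:compare} and (S1) show that $Z'\mapsto\Xi_s(\xi(Z'))$ is continuous at $Z'=Z$. If $\sigma'=(Z',\cP')$ is near $\Xi_s(\xi)$, then $\sigma'$ and $\Xi_s(\xi(Z'))$ have the same central charge and distance less than $1$, so they are equal. Thus the image is open, and $\Xi_s$ identifies the period charts with local inverses of the central charge map.
\end{proof}

\subsection{Closedness}
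\begin{proposition}\label{pp:closed}
The image of $\Xi_s$ is closed.
\end{proposition}
\begin{proof}
Let $\sigma_k=\Xi_s(\xi_k)$ converge to $\sigma=(Z,\cP)$. Choose $\epsilon<1/6$ such that $\cP(I)$ has finite length for all intervals $I$ of length $6\epsilon$. We may assume that $d(\sigma_k,\sigma)<\epsilon$ for all $k\ge0$. Let $T_0$ be a flat dissection of $\xi_0$.

\textbf{Step 1.} \emph{An edge $\alpha=xy$ of $\wT_0$ has only finitely many geodesics as $k$ varies.}

Grade $\alpha$, let $\varphi$ be its phase for $\xi_0$, and put $I=(\varphi-3\epsilon,\varphi+3\epsilon)$. Let $v$ be an intermediate vertex of its geodesic for some $\xi_k$. By Lemma~\ref{lem:HN}, the pieces have phases within $2\epsilon$ of $\varphi$. So $X_\alpha$ is an extension of $X_{xv}$ and $X_{vy}$, and both lie in $\cP(I)$.

Consider the vertices $v$ on the side of $\alpha$ where the triangle reads $X_{xv}\to X_\alpha\to X_{vy}$. They are linearly ordered by the corner morphisms $xv\to xv'\to\alpha$. By the octahedral axiom, the cone $X_{vv'}$ of $X_{xv}\to X_{xv'}$ fits into triangles
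\[
  X_{xv'}\to X_{vv'}\to X_{xv}[1],\qquad X_{v'y}[-1]\to X_{vv'}\to X_{vy}.
\]
So it lies in $\cP(I)$, and it is non-zero by Lemma~\ref{lem:HN}. Thus the $X_{xv}$ form a chain of distinct strict subobjects of $X_\alpha$ in $\cP(I)$, and this chain is finite. The other side of $\alpha$ is treated by exchanging $x$ and $y$.

\textbf{Step 2.} \emph{Some $T$ is a flat dissection of infinitely many $\xi_k$.}

Pass to a subsequence on which the geodesics of all edges of $\wT_0$ are constant. By Lemma~\ref{lem:geod}, their pieces form a $\Pi$-invariant non-crossing graph $Y$ that connects $V$. Each face of $Y/\Pi$ is a polygon with at most one pole. For otherwise it would contain a closed curve that is neither trivial nor peripheral, and a lift of that curve would separate $V$ without crossing $Y$. So only finitely many dissections contain $Y/\Pi$.

It remains to see that each $\xi_k$ has a flat dissection containing $Y/\Pi$. Add to $Y$ the sides of the polar faces of $\xi_k$, which cross no saddle connection. The other faces are then flat polygons, and these can be triangulated by straight diagonals. Indeed, a flat polygon with at least four sides has two non-adjacent angles less than $1$. The geodesic between two vertices that separate them cannot follow the boundary.

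\textbf{Step 3.} \emph{We can choose $T$ so that no triangle collapses.}

Let $T$ be any dissection such that, for infinitely many $k$, all its edges are saddle connections of $\xi_k$. Since $d(\sigma_k,\sigma)\to0$, each $X_e$ with $e\in\wT$ is $\sigma$-semistable. Its phase is the limit of the phases for these $\xi_k$, and $Z(e)\neq0$. So the corners of $T$ have limit angles. Call $T$ \emph{admissible} if, in addition, these are at least $1$ in the polar faces. Step~2 provides an admissible $T$.

In the limit, a triangle either has positive angles or is \emph{collapsed}, with angles $0,0,1$. Let $L(e)$ be the length of $X_e$ in the abelian category of $\sigma$-semistable objects of its phase. This is finite and $\Pi$-invariant. In a collapsed triangle the long side is an extension of the other two, which have the same phase. So its value of $L$ is the sum of theirs.

Choose an admissible $T$ with the fewest collapsed triangles and, subject to that, with $\sum_{e\in T}L(e)$ least. Suppose there is a collapsed triangle $t$. Take one whose long side $a$ has $L(a)$ largest, and let $t'$ be the face across $a$. There are three cases.
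\begin{itemize}
\item $t'$ is polar. Delete $a$. This creates one polar corner of angle $1$ and leaves the other limit angles unchanged. It removes a collapsed triangle.
\item $t'$ is a triangle that does not collapse. The limit angles of the quadrilateral $t\cup t'$ at the ends of $a$ are less than $1$, so it is strictly convex for large $k$. Flip $a$. In the limit the new triangles subdivide $t'$, so again a collapsed triangle is removed.
\item $t'$ is collapsed. By the choice of $t$, its long side is also $a$. In particular $t'\notin\Pi t$. The quadrilateral is strictly convex for large $k$, and we flip $a$. Both new triangles collapse. Their long sides are short sides of $t$ or $t'$, so the new edge has smaller $L$ than $a$.
\end{itemize}
Each case gives an admissible dissection that contradicts the choice of $T$.

So $T$, with the central charge and the phases of $\sigma$, is a flat dissection. Let $\xi$ be its differential. By Lemma~\ref{lem:compare}, a subsequence of the $\sigma_k$ converges to $\Xi_s(\xi)$. Hence $\sigma=\Xi_s(\xi)$.
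\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~1]
By Propositions~\ref{pp:open} and~\ref{pp:closed}, $\Xi_s$ is an isomorphism onto an open and closed subset $\QStab_s^\circ\DX$. The claims on periods and saddle connections hold by construction. The last claim is Lemma~\ref{lem:auto}.
\end{proof}

\part{Applications}\label{part:app}

\section{Cuts and Reeb cylinders}\label{sec:app}

An \emph{$\XX$-baric heart} is a triangulated subcategory $\D_0\subset\DX$ whose shifts $\D_k=\D_0[k\XX]$ generate $\DX$ and satisfy $\Hom(\D_k,\D_{k'})=0$ for $k>k'$. A $q$-stability condition is \emph{induced} from $\D_0$ (it is open, in the terminology of \cite{IQ1,IQ2}) if it restricts to a stability condition on $\D_0$ and each $\cP(\varphi)$ is the direct sum of the $\cP(\varphi)\cap\D_k$.

\subsection{Genus zero}
The idea of matching zeroes to poles is taken from \cite[\S~7.2]{IQ2}.

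\begin{proposition}\label{pp:cut}
If $g=0$ and $\Re(s)\gg1$, then every point of $\QStab_s^\circ\DX$ is induced from an $\XX$-baric heart.
\end{proposition}
\begin{proof}
Call a corner of a flat dissection \emph{wide} if its angle exceeds $2$. The number of corners is bounded in terms of the surface. So the wide corners have total angle $\Re s+O(1)$ at a zero, and $k_i\Re s+O(1)$ in the face of $p_i$. Hence, for large $\Re s$, if the wide corners at $m$ zeroes all belong to the poles in $J$, then $m\le\sum_{i\in J}k_i$. By Hall's marriage theorem, we can choose one wide corner at each zero so that exactly $k_i$ of them belong to $p_i$.

Cut $\Sigma$ from each chosen corner to its pole. Since $g=0$, the fundamental group of the complement is generated by loops around the components of the cut, and $\mu$ vanishes on these. So the log surface falls into sheets, indexed by $\ZZ$, and each saddle connection lies in one of them. Let $\D_k$ be generated by the saddle connections in the $k$-th sheet.

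In $\cC$, the morphisms between saddle connections in different sheets are spanned by corners that contain a wide corner. They raise the index of the sheet, and they raise the phase by more than $2$. The first fact and Lemma~\ref{lem:LES} show that $\D_0$ is an $\XX$-baric heart. By the second, saddle connections in $\cP(\theta,\theta+1)$ from different sheets have no morphisms or first extensions between them. So this heart is the direct sum of its intersections with the $\D_k$.
\end{proof}

We do not address whether $\D_0$ is obtained from the standard $\XX$-baric heart by spherical twists. That is a question about the twist action of \cite{IQZ}, and it plays no role in Theorem~1.

\subsection{Genus one}
Let $\surf$ be the torus with one boundary component, with $(k,l)=(1,0)$, and with a grading whose winding numbers on non-separating simple curves have greatest common divisor $1$ (cf. \cite{LP}). There is one zero and one pole, and $w=s-4$. Assume that $\Re(s)\ge5$.

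Say that a corner $e\to f$ has \emph{complex angle} $\vartheta$ if its angle is $\Re\vartheta$ and $Z(f)=e^{\ii\pi\vartheta}Z(e)$. Complex winding numbers of loops are defined in the same way. Suppose that an affine torus has one zero, of total complex angle $s$, and one pole. Suppose also that two simple loops meeting once have winding numbers $\pm1$ and an element of $\ZZ+\ZZ(s-2)$. Then the torus gives a point of $\QQuad_s(\LS)$. Indeed, the coefficients of $s-2$ define $\mu$, which is dual to a simple arc from the zero to the pole. The constant terms define a line field on the closed torus with coprime winding numbers, and such line fields form one $\mathrm{SL}_2(\ZZ)$-orbit up to homotopy.

\begin{example}\label{ex:cut}
Let $m$ be the integer with $1\le m-\Re s<2$. Take the dissection by two loops $a,b$, with complex angles
\[
  m-s,\quad1,\quad1,\quad2s-m-2
\]
in anticlockwise order from an end of $a$. These sum to $s$ and have real parts at least $1$. Loops parallel to $a$ and $b$ have winding numbers $\pm(m-s)$ and $\pm1$. So we get a triangulable $\xi$.

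The first two corners compose to a morphism $\varpi a\to\varpi a[m+1-\XX]$. It stays non-zero in $\DX$ by Lemma~\ref{lem:LES}, since $m+1-2\Re s<0$. So $X_a$ lies in no shift of any $\XX$-baric heart. As $X_a$ is indecomposable, no induced $q$-stability condition makes the saddle connection $a$ semistable. In particular, $\Xi_s(\xi)$ is not induced.
\end{example}

\begin{example}\label{ex:Reeb}
Let $\Re(s)=N$ be an integer and $\Im s\neq0$. Take the Reeb cylinder of angle $2$ with dilation $e^{\pi\Im s}$. Let $a,a'$ be its boundary circles and let $b$ be the arc $|\omega|=1$ joining them. Identify the two ends of $b$ to form the zero. The cylinder has two corners there, of complex angles $1\pm(s-N)$. Attach a polar face with sides $a,a'$, with complex angle $1$ on the side $|\omega|<1$ of $b$ and $s-3$ on the other side.

The result is a torus, and the total complex angle is $s$. The core curve of the cylinder has winding number $\pm(s-N)$. The loop that follows $b$ on the side $|\omega|<1$ has winding number $2-1=1$. So we get a point of $\QQuad_s(\LS)$.

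A line that enters the cylinder or the polar face never returns, so the only saddle connections are the lifts of $a$ and $a'$. The $R$-module $\Grot(\DX)$ is generated by $a,a',b$, with one relation coming from the quadrilateral obtained by cutting the cylinder along $b$. Its quotient by $a$ and $a'$ is therefore $R/(1\pm q)\neq0$. But the semistable objects of any stability condition generate the Grothendieck group. So for this differential there is no stability condition whose semistable objects are given by the saddle connections, as \cite[Thms.~7.4 and~7.9]{IQ2} would require. Since $N$ is arbitrarily large, triangulability cannot be dropped from Theorem~1.
\end{example}

\end{document}
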